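\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Zn}{\ZZ/n\ZZ}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\ee}{\mathbf e}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cupp}{\smallsmile}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
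  {\endinnercustomthm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Massey products on arithmetic curves]{Massey products and the \'etale cohomology rings of punctured arithmetic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a non-empty open subscheme of the spectrum of the ring of integers of a number field. We give a formula, in terms of id\`ele classes and a single Artin symbol, for Massey products of any length of classes in $H^1(U,\Zn)$. There is no hypothesis on the field, on $U$, on $n$ or on the classes. Length two is the cup product formula of Ahlqvist and Carlson, and length $k$ is computed in extensions of nilpotency class at most $\lfloor k/2\rfloor$. When $n$ is a power of an odd prime we show that this bound is optimal, and we determine the cohomology rings of punctured arithmetic curves: together with their Massey products up to any given length, they are exactly those of finite connected $2$-complexes.
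\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a number field $K$, put $X=\Spec\OO_K$, and let $U=X\setminus S$ for a finite set $S$ of finite primes. In this paper we compute all Massey products of classes in $H^1(U,\Zn)$, and we determine which rings occur as $H^*(U,\Zn)$ when $S\ne\emptyset$ and $n$ is an odd prime power.

The Massey product of length two is the cup product. Ahlqvist and Carlson computed it for all $U$ and $n$ in \cite{AC}, extending \cite{ACring} and work of McCallum--Sharifi \cite{MS}. In \cite{ACmassey} they found a formula for $\langle x,y,z\rangle$ when $U=X$ and $n$ is prime, under the assumption $y\cupp H^1\subseteq x\cupp H^1+H^1\cupp z$. For imaginary quadratic fields and odd primes, Vogel \cite{Vogel26} rewrote this product as a value of the middle character. Sharifi \cite{Sharifi} treated longer products of the form $\langle x,\dots,x,y\rangle$, for fields containing the relevant roots of unity and with $S$ containing the primes above $n$. Our first result has none of these restrictions.

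To state it we need some terminology. Let $x_1,\dots,x_k\in H^1(U,\Zn)$ with $k\ge2$, and choose an index $1\le i\le k$. A \emph{partial defining system} is a pair $\rho=(\rho',\rho'')$ of upper unitriangular representations of $\pi_1(U)$ over $\Zn$, with superdiagonals $(x_1,\dots,x_{i-1})$ and $(x_{i+1},\dots,x_k)$. We index the rows and columns of $\rho'$ by $1,\dots,i$ and those of $\rho''$ by $i+1,\dots,k+1$. There are finitely many such $\rho$. The Massey product is the union of the sets $\langle x_1,\dots,x_k\rangle_\rho\subseteq H^2(U,\Zn)$ of values of the defining systems with diagonal blocks $\rho'$ and $\rho''$.

Let $L/K$ be the extension cut out by $\rho$ and let $C_S(L)$ be its $S$-id\`ele class group. Given elements $\alpha_{ab}\in C_S(L)[n]$ for $1\le a\le i<b\le k+1$ with $(a,b)\ne(i,i+1)$, and $g\in\Gal(L/K)$, put
\begin{equation}\label{eq:P}
  P_{ab}(g)=\prod_{\substack{s\le a,\ t\ge b\\ (s,t)\ne(a,b)}}\alpha_{st}^{\,\rho'_{sa}(g)\rho''_{bt}(g^{-1})}\qquad(a\le i<b)\,.
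\end{equation}
We call $(\alpha_{ab})$ a \emph{dual system} if $g(\alpha_{ab})/\alpha_{ab}=P_{ab}(g)$ for all $g$ and all $(a,b)\neq(i,i+1)$. These are linear equations in a finite abelian group. The entry $\alpha_{1,k+1}$ of a dual system lies in $C_S(K)[n]$, which pairs with $H^2(U,\Zn)$ by Artin--Verdier duality. The group $C_S(K)$ pairs with $H^1(U,\Zn)$ by the Artin map.

\begin{customthm}{\ref{thm:massey}}
For every dual system there is a $\beta\in C_S(L)$ with $\beta/g(\beta)=P_{i,i+1}(g)$ for all $g\in\Gal(L/K)$. The element $\beta^n$ lies in $C_S(K)$ and is unique up to $n$th powers. A class $c\in H^2(U,\Zn)$ belongs to $\langle x_1,\dots,x_k\rangle_\rho$ if and only if
\[
  \langle c,\alpha_{1,k+1}\rangle=\langle x_i,\beta^n\rangle
\]
for every dual system. The set $\langle x_1,\dots,x_k\rangle_\rho$ is non-empty if and only if $\langle x_i,\beta^n\rangle=0$ for every dual system with $\alpha_{1,k+1}=1$.
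\end{customthm}

For $k=i=2$ this gives both cup product formulas of \cite{AC}; see Remark \ref{rem:AC}. For $i=\lceil k/2\rceil$ the group $\Gal(L/K)$ has nilpotency class at most $\lfloor k/2\rfloor$. In particular, every triple product is computed in one abelian extension (Corollary \ref{cor:triple}).

Our second result describes all possible outcomes of these formulas. It is an arithmetic counterpart of Sullivan's realization theorem for the cohomology rings of $3$-manifolds \cite{Sullivan}. We call $U$ a \emph{punctured arithmetic curve} if $S\neq\emptyset$.

\begin{customthm}{\ref{thm:rings}}
Let $n$ be a power of an odd prime and let $k\ge2$. For every finite connected CW complex $Y$ of dimension at most two, there are a punctured arithmetic curve $U$ and an isomorphism of graded rings
\[
  H^*(U,\Zn)\cong H^*(Y,\Zn)
\]
which preserves all Massey products of length at most $k$. Conversely, every punctured arithmetic curve is related in this way to such a complex $Y$.
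\end{customthm}

The closest earlier result is Ozaki's theorem that every finite $p$-group is the Galois group of a $p$-class field tower \cite{Ozaki,HMR}. That theorem produces fields of large degree, and their units contribute a large extra summand to $H^2$. We prove a version of it for $p$-rational fields in which $p$ splits completely, and then remove the extra summand by puncturing at suitable primes above $p$.

The two theorems have the following consequences.
\begin{enumerate}
  \item For $p$ odd, every finite-dimensional connected graded-commutative $\Fp$-algebra concentrated in degrees at most two is the cohomology ring of a punctured arithmetic curve (Corollary \ref{cor:algebras}).
  \item The nilpotency class $\lfloor k/2\rfloor$ cannot be lowered (Corollary \ref{cor:sharp}).
  \item The lowest order terms of the relations of the maximal pro-$p$ quotient of $\pi_1(U)$ are given by Artin symbols, whatever their degree (Section \ref{sec:applications}).
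\end{enumerate}
Throughout, Massey products are products of classes of degree one. When $S\ne\emptyset$ and either $n$ is odd or $K$ is totally imaginary, all other products of classes of positive degree lie in groups that vanish. We do not classify the rings $H^*(U,\Zn)$ when $S=\emptyset$, or when $n$ is not an odd prime power.

\subsection*{Notation and conventions}
We write
\begin{itemize}
  \item $\Sigma$ for the union of $S$, which may be empty, with all archimedean places,
  \item $\pi=\pi_1(U)=\Gal(K_S/K)$, where $K_S$ is the maximal extension unramified outside $\Sigma$,
  \item $K_v$ and $\OO_v$ for the completions at $v$,
  \item $A^\sim=\Hom(A,\QQ/\ZZ)$,
  \item $\UT_m$ for the group of upper unitriangular $m\times m$ matrices over $\Zn$, and $\ee_{ab}$ for the matrix units.
\end{itemize}
Homomorphisms and cochains on profinite groups are continuous, and modules over them are discrete.

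\section{Cohomology with twisted coefficients}\label{sec:duality}
In this section we describe $H^2(U,M)$ by id\`ele classes for every finite $\pi$-module $M$. As in \cite{AC}, which treats $M=\Zn$, the main input is flat Artin--Verdier duality. When the order of $M$ is invertible on $U$, the result is a form of Tate's duality theorem \cite[Chapter I, \S4]{Milne}.

For a finite subextension $L$ of $K_S/K$, let $I_L$ be the group of id\`eles and put
\[
  C_S(L)=I_L\Big/L^\times\prod_{w\nmid\Sigma}\OO_w^\times\,,\qquad C=\varinjlim_L C_S(L)\,.
\]
Unlike \cite{AC} we keep the complex places, so that $S=\emptyset$ needs no separate treatment. Suppose that $L/K$ is Galois with group $G$. Then $\prod_{w\nmid\Sigma}\OO_w^\times$ is a cohomologically trivial submodule of $I_L/L^\times$. Class field theory (see \cite[Chapter VIII]{NSW}) therefore gives
\begin{equation}\label{eq:cft}
  C_S(L)^G=C_S(K)\,,\qquad H^1(G,C_S(L))=0\,,\qquad \inv\colon H^2(G,C_S(L))\xrightarrow{\sim}\tfrac1{|G|}\ZZ/\ZZ\,.
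\end{equation}
In the limit we get an injection $\inv\colon H^2(\pi,C)\to\QQ/\ZZ$. If $a\in C_S(K)$ and $\chi\colon\pi\to\QQ/\ZZ$ is a character with Bockstein $\delta\chi\in H^2(\pi,\ZZ)$, then
\begin{equation}\label{eq:artin}
  \inv(a\cupp\delta\chi)=\chi(\Art(a))\,.
\end{equation}
For $z\in H^1(U,\Zn)=\Hom(\pi,\Zn)$ we set $\langle z,a\rangle=\frac1n z(\Art(a))$. This identifies $H^1(U,\Zn)$ with $(C_S(K)/C_S(K)^n)^\sim$.

\begin{prop}\label{prop:duality}
For finite $\pi$-modules $M$, Artin--Verdier duality gives a pairing
\[
  \langle-,-\rangle\colon H^2(U,M)\times\Hom_\pi(M,C)\to\QQ/\ZZ
\]
with the following properties.
\begin{enumerate}
  \item We have $\langle f_*c,\varphi\rangle=\langle c,\varphi\circ f\rangle$ for every map $f$ of modules.
  \item If $\langle c,\varphi\rangle=0$ for all $\varphi$, then $c=0$.
  \item If $c\in H^2(\pi,M)$, then $\langle c,\varphi\rangle=\inv(\varphi_*c)$.
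\end{enumerate}
\end{prop}

\subsection*{Relative flat cohomology}
For an abelian fppf sheaf $F$ on $U$, let $H^j_\Sigma(U,F)$ be the cohomology of the mapping fibre of
\[
  R\Gamma(U,F)\to\bigoplus_{v\in\Sigma}R\Gamma(K_v,F)\,,
\]
and write $\partial$ for the boundary maps $H^{j-1}(K_v,F)\to H^j_\Sigma(U,F)$. Using Tate cohomology at the archimedean places instead gives the groups $H^j_c(U,F)$ of \cite{DH,AC}. Comparing the long exact sequences, we see that $H^j_\Sigma\to H^j_c$ is bijective for $j\ge2$. For $j=1$ it is surjective, and its kernel is the image under $\partial$ of the norms from $F(\mathbb C)$ at the archimedean places.

There is a trace isomorphism $\tr\colon H^3_c(U,\Gm)\to\QQ/\ZZ$, which is compatible with shrinking $U$ and satisfies $\tr\circ\,\partial=\inv_v$ on $H^2(K_v,\Gm)$. For a $\pi$-module $M$ which is finitely generated over $\ZZ$, let $D(M)$ be the group of multiplicative type over $U$ with character module $M$. The duality theorem \cite[Theorem 1.1]{DH} says that for finite $M$ the pairing
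\begin{equation}\label{eq:AV}
  H^1_c(U,D(M))\times H^2(U,M)\to\QQ/\ZZ\,,\qquad(\varphi,c)\mapsto\tr(\varphi\cupp c)\,,
\end{equation}
is a perfect pairing of finite groups. We choose the sign of the product so that $\partial(a)\cupp c=\partial(a\cupp c|_{K_v})$.

\begin{lem}\label{lem:H1}
For $M$ finitely generated over $\ZZ$ there is a natural isomorphism $H^1_\Sigma(U,D(M))\cong\Hom_\pi(M,C)$.
\end{lem}

\begin{proof}
Let $\pi$ act on $M$ through $G=\Gal(L/K)$, and let $U_L\to U$ be the corresponding cover. A section of $D(M)$ over $U_L$ is determined by its value at an archimedean place, so $H^0_\Sigma(U_L,D(M))=0$. Hence $M\mapsto H^1_\Sigma(U_L,D(M))$ is a left exact contravariant functor on finitely generated abelian groups. Its value on $\ZZ$ is the group of line bundles on $U_L$ trivialized over the fields $L_w$ with $w\mid\Sigma$, and this group is $C_S(L)$. The functor is therefore $\Hom(-,C_S(L))$. Since $H^0_\Sigma$ vanishes, the Hochschild--Serre spectral sequence gives
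\[
  H^1_\Sigma(U,D(M))=\Hom(M,C_S(L))^G=\Hom_\pi(M,C)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:duality}]
Using Lemma \ref{lem:H1}, define $\langle c,\varphi\rangle=\tr(\varphi\cupp c)$ for all finitely generated $M$. Then (1) is the naturality of the product, and (2) follows from \eqref{eq:AV} and the surjectivity of $H^1_\Sigma\to H^1_c$.

The module $C$ is the union of its finitely generated submodules. By (1), pairing with their inclusions defines a homomorphism $t_U\colon H^2(\pi,C)\to\QQ/\ZZ$ such that $\langle c,\varphi\rangle=t_U(\varphi_*c)$ for $c\in H^2(\pi,M)$. We must show that $t_U=\inv$.

Let $S'\supseteq S$, and mark the objects attached to $U'=X\setminus S'$ with a prime. Consider the cohomology of $D(M)$ on $U$ relative to
\[
  \coprod_{v\in\Sigma}\Spec K_v\ \amalg\coprod_{v\in S'\setminus S}\Spec\OO_v\,.
\]
It maps by pullback to $H^*_\Sigma(U,D(M))$ and to $H^*_{\Sigma'}(U',D(M))$. The second map is an isomorphism by excision; see \cite[Proposition 2.1(3)]{DH} and its proof. The resulting map $H^*_{\Sigma'}(U',D(M))\to H^*_\Sigma(U,D(M))$ commutes with products by classes on $U$, because both pullbacks do. It preserves the trace, and in degree one it is induced by the projection $C_{S'}(L)\to C_S(L)$. Now let $\xi\in H^2(G,C_S(L))$, and let $\xi'\in H^2(G,C_{S'}(L))$ be its unique lift, which has the same invariant. The class $\xi'$ comes from a finitely generated $G$-submodule $M\subseteq C_{S'}(L)$. Applying the above to this $M$ gives $t_U(\xi)=t_{U'}(\xi')$.

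Choose a character $\chi$ of $\Gal(\overline K/K)$ of order $|G|$. By Chebotarev's theorem there is a prime $v$, unramified for $\chi$, with $\chi(\Frob_v)=\inv(\xi)$. Let $a\in K_v^\times$ be a uniformizer, and let $S'$ contain $v$ and the primes at which $\chi$ ramifies. By \eqref{eq:artin} and the injectivity of $\inv$, we have $\xi'=a\cupp\delta\chi$ in $H^2(\pi',C')$. Taking $M=\ZZ$ we find
\[
  t_{U'}(\xi')=\tr(\partial(a)\cupp\delta\chi)=\inv_v(a\cupp\delta\chi|_{K_v})=\chi(\Frob_v)=\inv(\xi)\,.\qedhere
\]
\end{proof}

\begin{remark}
For $M=\Zn$ the pairing identifies $H^2(U,\Zn)^\sim=H^1_c(U,\mu_n)$ with the quotient of $C_S(K)[n]$ by the $n$th roots of unity at the complex places. Up to the choice of sign, this is the description in \cite{AC}. For $S=\emptyset$, that paper uses pairs $(b,\mathfrak b)$ with $b$ totally positive and $(b)\mathfrak b^n=1$. Such a pair corresponds to the id\`ele class with ideal $\mathfrak b$ and archimedean components $b^{-1/n}$, the root being positive at the real places.
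\end{remark}

\section{The Massey products}\label{sec:massey}
We proceed in two steps. First we compute cup products in which one factor has twisted coefficients. Then we show that each set $\langle x_1,\dots,x_k\rangle_\rho$ is the preimage of one such cup product.

\subsection*{Twisted cup products}
\begin{lem}\label{lem:cup}
Let $G=\Gal(L/K)$ be a finite quotient of $\pi$, let $M$ be a finite $\Zn[G]$-module, and let $y\colon G\to M$ be a cocycle. For $\varphi\in\Hom_\pi(M,C)$ there is a $\beta\in C_S(L)$ with $\beta/g(\beta)=\varphi(y(g))$ for all $g\in G$. The element $\beta^n$ lies in $C_S(K)$ and is unique up to $n$th powers, and
\[
  \langle y\cupp z,\varphi\rangle=\langle z,\beta^n\rangle\qquad\text{for all }z\in H^1(U,\Zn)\,.
\]
\end{lem}

\begin{proof}
The cocycle $\varphi\circ y$ has values in $C_S(L)[n]$, so the assertions about $\beta$ follow from \eqref{eq:cft}. Lift $z$ to $\tilde z\colon\pi\to\{0,\dots,n-1\}$. The coboundary of the cochain $g\mapsto\beta^{\tilde z(g)}$ is
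\[
  (g,h)\mapsto g(\beta)^{\tilde z(h)}\beta^{\tilde z(g)-\tilde z(gh)}=\varphi(y(g))^{-z(h)}\cdot(\beta^n)^{(\tilde z(g)+\tilde z(h)-\tilde z(gh))/n}\,.
\]
Thus $\varphi_*(y\cupp z)=\beta^n\cupp\delta(z/n)$ in $H^2(\pi,C)$. Now apply Proposition \ref{prop:duality}(3) and \eqref{eq:artin}.
\end{proof}

\begin{remark}\label{rem:AC}
Let $M=\Zn$, and let $y$ cut out the cyclic extension $L/K$ of degree $d$, with generator $\sigma$ satisfying $y(\sigma)=n/d$. With $\alpha=\varphi(1)$, the equation for $\beta$ is $\beta/\sigma(\beta)=\alpha^{n/d}$. It follows that $N_{L|K}(\beta)=\beta^d\alpha^{-n(d-1)/2}$, so
\[
  \beta^n=\alpha^{n^2(d-1)/2d}N_{L|K}(\beta)^{n/d}\,.
\]
The first factor equals $\alpha^{n^2/2d}$ for $n$ even and is trivial for $n$ odd. This recovers the formulas of \cite{AC}.
\end{remark}

\subsection*{The module associated to a partial defining system}
For later use, let $Z$ be either $U$ or a finite connected CW complex, with universal cover $\tilde Z$. For a finite $\pi_1(Z)$-module $M$, the Hochschild--Serre spectral sequence gives $H^1(\pi_1(Z),M)=H^1(Z,M)$ and an exact sequence
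\begin{equation}\label{eq:HS}
  0\to H^2(\pi_1(Z),M)\to H^2(Z,M)\to H^2(\tilde Z,M)\,.
\end{equation}
We use Dwyer's description of Massey products \cite{Dwyer}, with the sign convention of \cite{ACmassey}.

\begin{df}
A \emph{defining system} for $x_1,\dots,x_k\in H^1(Z,\Zn)$ is a homomorphism $\omega$ from $\pi_1(Z)$ to $\UT_{k+1}$ modulo its centre such that $\omega_{j,j+1}=x_j$. Its \emph{value} is the class in $H^2(Z,\Zn)$ of the cocycle
\[
  c_\omega(g,h)=\sum_{j=2}^k\omega_{1j}(g)\,\omega_{j,k+1}(h)\,.
\]
The Massey product $\langle x_1,\dots,x_k\rangle$ is the set of all values, which may be empty. For a partial defining system $\rho=(\rho',\rho'')$, the subset $\langle x_1,\dots,x_k\rangle_\rho$ consists of the values of those $\omega$ whose diagonal blocks are $\rho'$ and $\rho''$.
\end{df}

The value of $\omega$ is zero exactly when $\omega$ lifts to $\UT_{k+1}$.

Fix $\rho$, and let $E$ be the free $\Zn$-module on the $\ee_{ab}$ with $a\le i<b$. We let $g\in\pi_1(Z)$ act by $m\mapsto\rho'(g)m\rho''(g)^{-1}$, so that
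\begin{equation}\label{eq:action}
  g\ee_{ab}=\sum_{s\le a,\ t\ge b}\rho'_{sa}(g)\rho''_{bt}(g^{-1})\,\ee_{st}\,.
\end{equation}
Taking the $(i,i+1)$-entry is an equivariant surjection $E\to\Zn$, whose kernel we call $E_0$. We have an equivariant injection and a cocycle
\[
  \iota\colon\Zn\to E_0\,,\quad 1\mapsto\ee_{1,k+1}\,,\qquad\qquad y_\rho(g)=g\ee_{i,i+1}-\ee_{i,i+1}\in E_0\,.
\]
Partial defining systems, and the expression of Massey products relative to them as connecting homomorphisms, come from Lam--Liu--Sharifi--Wake--Wang \cite{LLSWW}. We need the following variant.

\begin{lem}\label{lem:formal}
A class $c\in H^2(Z,\Zn)$ lies in $\langle x_1,\dots,x_k\rangle_\rho$ if and only if $\iota_*c=\delta x_i$, where $\delta$ is the connecting homomorphism of $0\to E_0\to E\to\Zn\to0$. Moreover, $\delta x_i=y_\rho\cupp x_i$.
\end{lem}

\begin{proof}
The last assertion follows by lifting $x_i$ to the cochain $g\mapsto x_i(g)\ee_{i,i+1}$. For any cochain $u\colon\pi_1(Z)\to E$ lifting $x_i$, put
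\[
  \tilde\omega(g)=\begin{pmatrix}\rho'(g)&u(g)\rho''(g)\\0&\rho''(g)\end{pmatrix}\in\UT_{k+1}\,.
\]
Every map to $\UT_{k+1}$ with diagonal blocks $\rho',\rho''$ and superdiagonal $(x_1,\dots,x_k)$ has this form. The upper right block of $\tilde\omega(g)\tilde\omega(h)-\tilde\omega(gh)$ is
\[
  \bigl(gu(h)-u(gh)+u(g)\bigr)\rho''(gh)=du(g,h)\,\rho''(gh)\,,
\]
and right multiplication by $\rho''(gh)$ fixes $\ee_{1,k+1}$. Hence $\tilde\omega$ induces a defining system $\omega$ if and only if $du$ has values in the image of $\iota$. In that case $du=\iota(c_\omega+d\tilde\omega_{1,k+1})$. Since $du$ represents $\delta x_i$, every value $c$ satisfies $\iota_*c=\delta x_i$.

Conversely, suppose that $\iota_*c=\delta x_i$. On $\tilde Z$ the class $\delta x_i$ vanishes and $\iota$ is split injective, so $c$ vanishes on $\tilde Z$. By \eqref{eq:HS} we may represent $c$ by a cocycle on $\pi_1(Z)$, and the equality $\iota_*c=\delta x_i$ holds in group cohomology. After changing $u$ by a cochain with values in $E_0$, we have $du=\iota\circ c$. The resulting defining system has value $c$.
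\end{proof}

\subsection*{Computing the Massey product}
We return to $Z=U$. Let $L$ be the field cut out by $\rho$, and define $P_{ab}$ and dual systems as in \eqref{eq:P}.

\begin{thm}\label{thm:massey}
For every dual system there is a $\beta\in C_S(L)$ with $\beta/g(\beta)=P_{i,i+1}(g)$ for all $g\in\Gal(L/K)$. The element $\beta^n$ lies in $C_S(K)$ and is unique up to $n$th powers. A class $c\in H^2(U,\Zn)$ belongs to $\langle x_1,\dots,x_k\rangle_\rho$ if and only if
\[
  \langle c,\alpha_{1,k+1}\rangle=\langle x_i,\beta^n\rangle
\]
for every dual system. The set $\langle x_1,\dots,x_k\rangle_\rho$ is non-empty if and only if $\langle x_i,\beta^n\rangle=0$ for every dual system with $\alpha_{1,k+1}=1$.
\end{thm}

\begin{proof}
By \eqref{eq:action}, the rule $\alpha_{ab}=\varphi(\ee_{ab})$ identifies dual systems with elements $\varphi\in\Hom_\pi(E_0,C)$, and $\varphi(y_\rho(g))=P_{i,i+1}(g)$. Lemma \ref{lem:cup} gives the assertions about $\beta$. Together with Proposition \ref{prop:duality}(1), it also gives
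\[
  \langle\iota_*c-y_\rho\cupp x_i,\varphi\rangle=\langle c,\alpha_{1,k+1}\rangle-\langle x_i,\beta^n\rangle\,.
\]
The criterion for $c$ now follows from Proposition \ref{prop:duality}(2) and Lemma \ref{lem:formal}.

By the same lemma, the set is non-empty exactly when $y_\rho\cupp x_i$ lies in the image of $\iota_*$, that is, when it vanishes in $H^2(U,E_0/\iota(\Zn))$. We apply Proposition \ref{prop:duality}(2) to this quotient module. Its equivariant homomorphisms to $C$ are the dual systems with $\alpha_{1,k+1}=1$.
\end{proof}

\section{The rings that occur}\label{sec:rings}
In this section $p$ is an odd prime and $n>1$ is a power of $p$. A \emph{$2$-complex} is a finite connected CW complex of dimension at most two, and we put $h^j(Z)=\dim H^j(Z,\Fp)$. Lemma \ref{lem:formal} expresses Massey products by connecting homomorphisms, so it is enough to compare curves and $2$-complexes in the following sense.

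\begin{df}
Let $Z$ and $Z'$ be arithmetic curves or $2$-complexes whose fundamental groups are equipped with surjections onto a finite $p$-group $Q$. A \emph{$Q$-equivalence} is an isomorphism of $\delta$-functors $H^*(Z,-)\cong H^*(Z',-)$ on finite $\Zn[Q]$-modules which is the identity in degree zero.
\end{df}

For $c\ge1$ and a power $e>1$ of $p$, let $Q_{c,e}(Z)$ be the largest quotient of $\pi_1(Z)$ of nilpotency class at most $c$ and exponent dividing $e$. It is a finite $p$-group.

\begin{lem}\label{lem:transfer}
Let $Q=Q_{c,e}(Z)$ and let $\theta$ be a $Q$-equivalence between $Z$ and $Z'$. Then $Q=Q_{c,e}(Z')$. If $n^c$ divides $e$, then $\theta$ preserves all Massey products of length at most $2c+1$.
\end{lem}

\begin{proof}
Since $H^*(Q,-)$ is a universal $\delta$-functor, $\theta$ commutes with inflation from $Q$. In particular, every character $\pi_1(Z')\to\Fp$ factors through $Q$. Let $H$ be a finite group of class at most $c$ and exponent dividing $e$. We show by induction on $|H|$ that every $f\colon\pi_1(Z')\to H$ factors through $Q$.

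Choose a central subgroup $\Fp\subseteq H$. By induction $f$ induces a map $\bar f\colon Q\to H/\Fp$. The obstruction in $H^2(Q,\Fp)$ to lifting $\bar f$ vanishes on $Z'$, and hence on $Z$. By \eqref{eq:HS} there is a lift $\pi_1(Z)\to H$, and it factors through $Q$. Its pullback to $\pi_1(Z')$ differs from $f$ by a character, so $f$ factors through $Q$ as well.

For a product of length $k\le2c+1$, take $i=\lceil k/2\rceil$. Both blocks of a partial defining system then have size at most $c+1$, and $\UT_{c+1}$ has class $c$ and exponent dividing $n^c$. Thus $Z$ and $Z'$ have the same partial defining systems, and these factor through $Q$. Now apply Lemma \ref{lem:formal}.
\end{proof}

\begin{prop}\label{prop:equivalence}
Let $Q$ be a finite $p$-group.
\begin{enumerate}
  \item Every $2$-complex $Y$ with a surjection $\pi_1(Y)\to Q$ is $Q$-equivalent to a punctured arithmetic curve. One may take $K$ totally imaginary and $S$ a set of primes above $p$.
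  \item Every punctured arithmetic curve $U$ with a surjection $\pi_1(U)\to Q$ is $Q$-equivalent to a $2$-complex.
\end{enumerate}
\end{prop}

We first deduce the classification, and then turn to the proof of the proposition.

\begin{thm}\label{thm:rings}
Let $n$ be a power of an odd prime and let $k\ge2$. For every $2$-complex $Y$ there are a punctured arithmetic curve $U$ and an isomorphism of graded rings $H^*(U,\Zn)\cong H^*(Y,\Zn)$ which preserves all Massey products of length at most $k$. Conversely, every punctured arithmetic curve is related in this way to a $2$-complex.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:equivalence} to the group $Q_{k,n^k}$ of the given complex or curve, and use Lemma \ref{lem:transfer}. The cohomology is concentrated in degrees at most two, so the products of length two determine the ring structure.
\end{proof}

\begin{cor}\label{cor:algebras}
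Let $p$ be odd. A graded $\Fp$-algebra $A$ is isomorphic to $H^*(U,\Fp)$ for a punctured arithmetic curve $U$ if and only if it is finite-dimensional, graded-commutative and of the form $\Fp\oplus A^1\oplus A^2$.
\end{cor}

\begin{proof}
The conditions are necessary by the theorem. Conversely, choose bases $(x_s)$ of $A^1$ and $(f_j)$ of $A^2$, and write $x_sx_t=\sum_jm_{st}^jf_j$ with integers $m^j_{st}$. The presentation complex with generators $a_s$ and relators $\prod_{s<t}[a_s,a_t]^{m^j_{st}}$ has cohomology ring $A$.
\end{proof}

\subsection*{Presentations}
Let $\PP=\langle a_1,\dots,a_d\mid w_1,\dots,w_r\rangle$ be a presentation of a pro-$p$ group $\Pi$, and let $F$ be the free pro-$p$ group on the $a_s$. Redundant and trivial relators are allowed. For a $\Zn[\Pi]$-module $M$, define a complex in degrees $0,1,2$ by
\[
  \PP(M)=\bigl(M\to Z^1(F,M)\to M^r\bigr)\,.
\]
The first map is the coboundary and the second is $u\mapsto(u(w_j))_j$. Since $Z^1(F,M)=M^d$, this construction is exact in $M$. The cohomology of $\PP(M)$ in degrees $0$ and $1$ is that of $\Pi$. If the $w_j$ are ordinary words, then $\PP(M)$ is the cellular cochain complex of the presentation complex.

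Let $Q=F/R$ be a finite quotient of $\Pi$, and let $M$ be a $\Zn[Q]$-module. Every $u\in Z^1(F,M)$ restricts to a homomorphism on $R$. Hence
\begin{equation}\label{eq:deep}
  u(ww')=u(w)\qquad\text{for }w\in F\text{ and }w'\in R^n[R,R]\,.
\end{equation}
Note that $R^n[R,R]$ is an open normal subgroup of $F$.

The next lemma is a form of Schanuel's lemma. Kataoka and Ozaki \cite{KO} use a similar argument to control unit groups.

\begin{lem}\label{lem:presentation}
Let $Z\subseteq X$ be a non-empty open subscheme with $h^j(Z)=0$ for $j\ge3$, and let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(Z)$. Let $\PP$ be a presentation of $\Pi$ with $r-d=h^2(Z)-h^1(Z)$. Then there is an isomorphism of $\delta$-functors $H^*(Z,-)\cong H^*(\PP(-))$ on finite $\Zn[\Pi]$-modules which is the identity in degree zero.
\end{lem}

\begin{proof}
We work in the category of discrete $\Zn[\Pi]$-modules. Its only simple object is $\Fp$. The injective hull of $\Fp$ is the module $J$ of continuous maps $\Pi\to\Zn$, with the action by left translation, and every injective object is a sum of copies of $J$.

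Consider complexes $J^{b_0}\to J^{b_1}\to J^{b_2}$ in degrees $0,1,2$, with the $b_j$ finite, $H^0=\Zn$ and $H^1=0$. After removing contractible summands, such a complex becomes $J_0\to J_1\to J_2\oplus J^\lambda$. Here $J_\bullet$ is the minimal injective resolution of $\Zn$, and the map to $J^\lambda$ is zero. The complex is therefore determined by $b_0-b_1+b_2$, up to a homotopy equivalence which is the identity on $H^0$.

Let $Z_\infty\to Z$ be the cover with group $\Pi$, and let $I^\bullet$ be a minimal injective resolution of $R\Gamma(Z_\infty,\Zn)$. For finite $M$ put $M^\vee=\Hom(M,\Zn)$. The functor $\Gamma(Z_\infty,-)$ is right adjoint to the exact functor from our modules to \'etale sheaves of $\Zn$-modules. As $\Zn$ is self-injective, we obtain
\[
  R\Gamma(Z,M)=R\Hom_{Z,\Zn}(M^\vee,\Zn)=\Hom_\Pi(M^\vee,I^\bullet)\,,
\]
compatibly with exact sequences in $M$. For $M=\Fp$ the differentials on the right vanish by minimality, so $I^j$ is a sum of $h^j(Z)$ copies of $J$. Since $H^1(Z_\infty,\Zn)=0$, the complex $I^\bullet$ is of the kind considered above.

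Now form $\PP(J)$ using right translation on $J$. This complex is of the same kind, since $H^1(\Pi,J)=0$, and it satisfies $\Hom_\Pi(M^\vee,\PP(J))=\PP(M)$. The equality $1-d+r=1-h^1(Z)+h^2(Z)$ shows that $I^\bullet$ and $\PP(J)$ are homotopy equivalent.
\end{proof}

\subsection*{Choosing the punctures}
For a number field $K$ put
\[
  V(K)=\{a\in K^\times: p\mid v(a)\text{ for all finite }v\}/K^{\times p}\,.
\]
An element of $V(K)$ has a well-defined image in $\OO_v^\times/\OO_v^{\times p}\subseteq K_v^\times/K_v^{\times p}$ for every finite $v$.

\begin{df}
A number field $K$ is \emph{admissible} if it is totally imaginary, $p$ splits completely in $K$, and the map $V(K)\to\prod_{v\mid p}\OO_v^\times/\OO_v^{\times p}$ is injective.
\end{df}

Given the first two conditions, the third says that $K$ is $p$-rational. Let $K$ be admissible of degree $2r_2$, and let $A$ be its maximal elementary abelian $p$-extension unramified outside $p$. Then $\mu_p\not\subseteq K$, and $h^1(X)$ is the $p$-rank of $\Cl(K)$. The unit theorem and class field theory give
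\begin{equation}\label{eq:dims}
\begin{split}
  \dim V(K)&=r_2-1+h^1(X)\,,\\
  \dim\Gal(A/K)&=2r_2-\dim V(K)+h^1(X)=r_2+1\,.
\end{split}
\end{equation}
We also use the cohomology groups computed in \cite[Section 2]{AC}. For admissible $K$ we have $h^2(X)=\dim V(K)$ and $h^j(X)=0$ for $j\ge3$. For any punctured arithmetic curve $U$ we have $h^j(U)=0$ for $j\ge3$.

\begin{prop}\label{prop:ozaki}
Every finite $p$-group is the Galois group of the maximal unramified pro-$p$ extension of admissible fields of arbitrarily large degree.
\end{prop}

The proof is given in Appendix \ref{app:towers}.

\begin{proof}[Proof of Proposition \ref{prop:equivalence}]
(1) We may assume that $Y$ is the complex of a presentation $\PP$ with $d$ generators and $r$ relators. Write $Q=F/R$, and let $\Gamma$ be the quotient of $F/R^n[R,R]$ by the relators of $\PP$. This is a finite $p$-group mapping onto $Q$. Choose an admissible field $K$ for $\Gamma$ as in Proposition \ref{prop:ozaki}. We take its degree so large that $t=r_2-1+d-r$ is positive and that $R^n[R,R]$ is generated by $t$ elements.

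Adding these $t$ elements to the relators of $\PP$ gives a presentation $\PP'$ of $\Gamma$. Lemma \ref{lem:presentation} applies to $X$ and $\PP'$, because $h^2(X)-h^1(X)=r_2-1$. By \eqref{eq:deep}, we have $\PP'(M)=\PP(M)\oplus M^t[-2]$ for all $\Zn[Q]$-modules $M$. We thus get a morphism of $\delta$-functors $H^*(Y,-)\to H^*(X,-)$. It is bijective in degrees other than two, and it embeds $H^2(Y,\Fp)$ in $H^2(X,\Fp)$ with codimension $t$.

Let $v\mid p$. Since $K_v=\QQ_p$, the cohomology with support in $v$ is
\[
  H^2_v(X,\Fp)=\Hom(\ZZ_p^\times,\Fp)\cong\Fp\,,\qquad H^3_v(X,\Fp)=H^2(\QQ_p,\Fp)=0\,,
\]
and it vanishes in all other degrees. For a set $S$ of primes above $p$, the localization sequence of $U=X\setminus S$ is therefore
\[
  0\to H^1(X,\Fp)\to H^1(U,\Fp)\to\Fp^S\to H^2(X,\Fp)\to H^2(U,\Fp)\to0\,.
\]
If $S$ consists of all primes above $p$, then by \eqref{eq:dims} the image of $\Fp^S$ has dimension
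\[
  2r_2-(r_2+1)+h^1(X)=h^2(X)\,.
\]
Thus the images of the lines $H^2_v(X,\Fp)$ with $v\mid p$ span $H^2(X,\Fp)$. Choose for $S$ a set of $t$ of these primes whose lines span a complement of $H^2(Y,\Fp)$. Then the composite
\[
  H^*(Y,M)\to H^*(X,M)\to H^*(U,M)
\]
is bijective in all degrees for $M=\Fp$. Every finite $\Zn[Q]$-module has a filtration with quotients $\Fp$, so by the five lemma the composite is a $Q$-equivalence.

(2) Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(U)$. The Hochschild--Serre spectral sequence gives $H^1(\Pi,\Fp)=H^1(U,\Fp)$ and $H^2(\Pi,\Fp)\subseteq H^2(U,\Fp)$. Adding trivial relators to a minimal presentation of $\Pi$, we obtain a presentation $\PP$ with $h^1(U)$ generators and $h^2(U)$ relators, to which Lemma \ref{lem:presentation} applies. Write $Q=F/R$, and replace each relator by an ordinary word in the same coset of $R^n[R,R]$. By \eqref{eq:deep} this does not change $\PP(M)$ for $\Zn[Q]$-modules $M$. Hence the resulting presentation complex is $Q$-equivalent to $U$.
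\end{proof}

\section{Applications}\label{sec:applications}

\subsection*{Triple products}
Here $U$ and $n$ are arbitrary. For $k=3$ and $i=2$ there is only one partial defining system, and Theorem \ref{thm:massey} takes the following form.

\begin{cor}\label{cor:triple}
Let $x,y,z\in H^1=H^1(U,\Zn)$ satisfy $x\cupp y=y\cupp z=0$, and let $L/K$ be the abelian extension cut out by $x$ and $z$. Suppose that $\alpha\in C_S(K)[n]$ annihilates the indeterminacy $x\cupp H^1+H^1\cupp z$. Then there are $\alpha_x,\alpha_z\in C_S(L)[n]$ and $\beta\in C_S(L)$ such that, for all $g\in\Gal(L/K)$,
\[
  \frac{g(\alpha_x)}{\alpha_x}=\alpha^{x(g)}\,,\qquad\frac{g(\alpha_z)}{\alpha_z}=\alpha^{z(g)}\,,\qquad\frac{g(\beta)}{\beta}=\alpha_x^{z(g)}\alpha_z^{x(g)}\alpha^{x(g)z(g)}\,.
\]
For any such choice, every $c\in\langle x,y,z\rangle$ satisfies $\langle c,\alpha\rangle=\langle y,\beta^n\rangle$.
\end{cor}

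\begin{proof}
By Lemma \ref{lem:cup} the first equation has a solution in $C_S(L)$ whose $n$th power is annihilated by $H^1$. This power is then the $n$th power of an element of $C_S(K)$, and dividing by that element gives $\alpha_x$. We find $\alpha_z$ in the same way. Now apply Theorem \ref{thm:massey} to the dual system $\alpha_{14}=\alpha$, $\alpha_{24}=\alpha_x$, $\alpha_{13}=\alpha_z^{-1}$.
\end{proof}

\subsection*{Optimality of the nilpotency class}
Let $n$ be a power of an odd prime $p$. By Lemma \ref{lem:transfer}, cohomology with coefficients split by covers of class $c$ determines the Massey products of length at most $2c+1$. It does not determine those of any greater length, however large an exponent we allow.

\begin{cor}\label{cor:sharp}
Let $c\ge1$ and $k\ge2c+2$, and let $e>1$ be a power of $p$. There are punctured arithmetic curves $U$ and $U'$ with $Q_{c,e}(U)=Q_{c,e}(U')=Q$ which are $Q$-equivalent and have the following property. Some Massey product of length $k$ on $U$ is non-empty and does not contain $0$, while every Massey product of length $k$ on $U'$ equals $\{0\}$.
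\end{cor}

\begin{proof}
Let $u$ and $v$ be the left-normed commutators of $a_1,\dots,a_{c+1}$ and of $a_{c+2},\dots,a_k$. Let $Y$ and $Y'$ be the complexes of the presentations $\langle a_1,\dots,a_k\mid[u,v]\rangle$ and $\langle a_1,\dots,a_k\mid1\rangle$. Both $u$ and $v$ vanish in every group of class at most $c$. Hence $Q_{c,e}(Y)=Q_{c,e}(Y')=F/R$ with $[u,v]\in[R,R]$, and $Y$ and $Y'$ are $F/R$-equivalent by \eqref{eq:deep}.

The group $\pi_1(Y')$ is free, so all Massey products on $Y'$ equal $\{0\}$. On $Y$, let $x_1,\dots,x_k$ be dual to the generators. If each $a_j$ is sent to a matrix in $\UT_{k+1}$ with the same superdiagonal as $1+\ee_{j,j+1}$, then $[u,v]$ is sent to the central element $1+\ee_{1,k+1}$. Thus defining systems for $x_1,\dots,x_k$ exist, and none of them lifts to $\UT_{k+1}$. It remains to apply Proposition \ref{prop:equivalence}(1) and Lemma \ref{lem:transfer} to the groups $Q_{k,en^k}(Y)$ and $Q_{k,en^k}(Y')$.
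\end{proof}

\subsection*{Class field tower groups}
Let $n=p$ be any prime, let $G_S$ be the maximal pro-$p$ quotient of $\pi$, and choose a minimal presentation $G_S=F/R$. Let $x_1,\dots,x_d$ be the characters dual to the generators. Cup products are used in \cite{AC} to find the quadratic terms of the relations. Suppose now that $R$ lies in the $k$th term of the Zassenhaus filtration of $F$. By \cite[Appendix]{Vogel05}, each Massey product of length $k$ then consists of one class, and the terms of degree $k$ in the Magnus expansions of the elements of $R$ are the polynomials
\[
  \sum_{j_1,\dots,j_k}\lambda\bigl(\langle x_{j_1},\dots,x_{j_k}\rangle\bigr)\,T_{j_1}\cdots T_{j_k}\,,\qquad\lambda\in\Hom(H^2(G_S,\Fp),\Fp)\,.
\]
Each $\lambda$ extends to $H^2(U,\Fp)$. Every homomorphism $F\to\UT_{k+1}$ maps $R$ into the centre, so every partial defining system $\rho$ extends to a defining system. Thus $\langle x_{j_1},\dots,x_{j_k}\rangle_\rho$ is a single class, and Theorem \ref{thm:massey} shows that the entries $\alpha_{1,k+1}$ of the dual systems represent all functionals on $H^2(U,\Fp)$. Each coefficient above is therefore an Artin symbol $x_{j_i}(\Art(\beta^p))$, where $\beta$ is found in an extension of class at most $\lfloor k/2\rfloor$.

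\appendix

\section{Class field towers of admissible fields}\label{app:towers}
We prove Proposition \ref{prop:ozaki}. The induction follows Ozaki \cite{Ozaki} in the form given by Hajir, Maire and Ramakrishna \cite{HMR}. From them we take the use of free summands of the unit group and of two auxiliary primes; a variant with splitting conditions is due to Maire and Sankara \cite{MaireSankara}. What we add is that the primes can be chosen so as to preserve admissibility. Throughout, $p$ is odd.

\subsection*{Characters with prescribed ramification}
For a number field $F$, define the finite group $V'(F)\supseteq V(F)$ by imposing $p\mid v(a)$ only at the finite primes $v\nmid p$. Let $\chi_v\colon\OO_v^\times\to\Fp$ be characters, indexed by the finite primes and almost all zero. Class field theory gives the following.
\begin{enumerate}
  \item[(a)] The $\chi_v$ come from a character $\Gal(\overline F/F)\to\Fp$ if and only if $\sum_v\chi_v$ vanishes on $V(F)$.
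  \item[(b)] If $\chi_v=0$ for $v\mid p$ and $\sum_v\chi_v$ vanishes on $V'(F)$, then this character can be chosen to be trivial on the decomposition groups above $p$.
\end{enumerate}
Indeed, the kernel of $\prod_v\OO_v^\times/\OO_v^{\times p}\to I_F/F^\times I_F^p$ is the image of $V(F)$. For (b), replace $\OO_v^\times$ by $F_v^\times$ at the primes above $p$. We also note that if $F'/F$ is Galois and $\mu_p\not\subseteq F'$, then inflation-restriction gives
\begin{equation}\label{eq:descent}
  (F'^\times/F'^{\times p})^{\Gal(F'/F)}=F^\times/F^{\times p}\,.
\end{equation}

\begin{lem}\label{lem:cheb}
Let $L/K$ be finite Galois with $\mu_p\not\subseteq L$, and let $B/L$ be a finite abelian $p$-extension. Given $\tau\in\Gal(B/L)$ and $\ell\in\Hom(V'(L),\Fp)$, there are infinitely many primes $\fQ\nmid p$ of $L$ with the following properties. The prime of $K$ below $\fQ$ splits completely in $L$, the Frobenius of $\fQ$ in $B/L$ is $\tau$, and $\ell$ is induced by a non-zero character $\chi_\fQ\colon\OO_\fQ^\times\to\Fp$.
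\end{lem}

\begin{proof}
Fix an isomorphism $\mu_p\cong\Fp$. By Kummer theory, $L(\mu_p,V'(L)^{1/p})$ has Galois group $\Hom(V'(L),\Fp)$ over $L(\mu_p)$. The non-trivial group $\Gal(L(\mu_p)/L)$ acts on it by the cyclotomic character, and acts trivially on $\Gal(B(\mu_p)/L(\mu_p))=\Gal(B/L)$. The two extensions are therefore linearly disjoint over $L(\mu_p)$. By Chebotarev's theorem, there are infinitely many primes of $L(\mu_p)$ of absolute degree one with Frobenius $(\ell,\tau)$. Take the primes of $L$ below them, and let $\chi_\fQ$ be the $p$th power residue symbol.
\end{proof}

The next lemma is a case of the going-up theorem for $p$-rational fields (see \cite[Chapter IV]{Gras}). We keep the notation $A$ from \eqref{eq:dims}.

\begin{lem}\label{lem:up}
Let $K$ be admissible, and let $K'/K$ be a cyclic extension of degree $p$ in which the primes above $p$ split. If the Frobenius elements of the ramified primes are linearly independent in $\Gal(A/K)$, then $K'$ is admissible.
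\end{lem}

\begin{proof}
Suppose that the kernel of $V(K')\to\prod_{w\mid p}\OO_w^\times/\OO_w^{\times p}$ is non-trivial. Then it contains a non-trivial element fixed by the $p$-group $\Gal(K'/K)$. By \eqref{eq:descent}, this element is represented by some $a\in K^\times$. The element $a$ is a $p$th power at the primes above $p$, and its valuation is divisible by $p$ at the unramified primes. Artin reciprocity gives $\sum_\qq v_\qq(a)\Frob_\qq=0$ in $\Gal(A/K)$, where $\qq$ runs over the ramified primes. Hence $a\in V(K)$. As $K$ is admissible, $a$ is a $p$th power, which is a contradiction.
\end{proof}

\subsection*{The inductive step}
By the \emph{tower} of a field we mean its maximal unramified pro-$p$ extension. We write $d(\Gamma)$ for the minimal number of generators of a finite $p$-group $\Gamma$.

\begin{lem}\label{lem:step}
Let $K$ be admissible of degree $2r_2$, with finite tower $L$ and $\Gamma=\Gal(L/K)$. Put $d=d(\Gamma)$ and assume that $r_2>d(|\Gamma|+1)$. For every central extension $1\to\Fp\to\tilde\Gamma\to\Gamma\to1$ there is an admissible field $K'$ of degree $p$ over $K$ whose tower has group $\tilde\Gamma$.
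\end{lem}

\begin{proof}
Put $\Lambda=\Fp[\Gamma]$, which is a local self-injective ring, and let $I$ be its augmentation ideal. Put $W=\Hom(V(L),\Fp)$.

\emph{Step 1: a free summand of $W$.} The class number of $L$ is prime to $p$ and $\mu_p\not\subseteq L$, so $\dim W=|\Gamma|r_2-1$. Since $L/K$ is unramified, \eqref{eq:descent} gives $V(L)^\Gamma=V(K)$. Thus $W/IW=\Hom(V(K),\Fp)$, which has dimension $s=r_2-1+d$. By Nakayama's lemma there is a surjection $\Lambda^s\to W$. Its kernel has dimension $(d-1)|\Gamma|+1\le d|\Gamma|$, so an injective hull of the kernel is a free summand of $\Lambda^s$ of rank at most $d|\Gamma|$. As $s-d|\Gamma|\ge2d$, we may write $W=\Lambda^{2d}\oplus W_0$.

Suppose that $\fQ_1,\dots,\fQ_m$ are primes as in Lemma \ref{lem:cheb}, lying over distinct primes $\qq_j$ of $K$, and that $\chi_{\fQ_j}$ induces $\ell_j\in W$. By (a), the group of characters $\Gal(\overline L/L)\to\Fp$ which are unramified outside the $\qq_j$ is isomorphic to
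\begin{equation}\label{eq:kernel}
  \Bigl\{(\lambda_1,\dots,\lambda_m)\in\Lambda^m:\sum_j\lambda_j\ell_j=0\Bigr\}\,.
\end{equation}

\emph{Step 2: the embedding problem.} Since $L/K$ is unramified, the map $\Gal(\overline K/K)\to\Gamma$ has an unramified lift to $\tilde\Gamma$ at every place. The map $H^2(K,\Fp)\to\prod_vH^2(K_v,\Fp)$ is injective, by restriction to $K(\mu_p)$ and the Hasse principle for the Brauer group. Hence there is a global lift $\psi$. At a finite prime $v$, the lift $\psi$ differs from an unramified one by a character. Let $\psi_v\colon\OO_v^\times\to\Fp$ be the restriction of this character to the units, and let $\varepsilon$ be the functional $\sum_v\psi_v$ on $V(K)$.

Suppose that $\psi$ is unramified at $\qq$, and that a non-zero character $\chi_\qq$ of $\OO_\qq^\times$ induces $\varepsilon$. By (a) there is a global character $\chi$ with component $-\chi_\qq$ at $\qq$ and components $\psi_v$ elsewhere. The lift $\psi\chi^{-1}$ is ramified exactly at $\qq$. It is surjective, since it maps the inertia group at $\qq$ onto $\Fp$. It thus cuts out a field $M_\qq\supseteq L$ with $\Gal(M_\qq/K)=\tilde\Gamma$ which is ramified exactly at $\qq$.

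\emph{Step 3: two functionals.} Let $\ell\in W$ be any extension of $\varepsilon$. Extend it to $V'(L)$, and apply Lemma \ref{lem:cheb} with $B=L$ and then Step 2. The extension $M_\qq/L$ shows, by \eqref{eq:kernel}, that $\ell$ has a non-zero annihilator in $\Lambda$. Hence its component in $\Lambda^{2d}$ lies in $I^{2d}$. Elements of $IW$ vanish on $V(K)$, so we may replace this component by any element of $I^{2d}$ and still have an extension of $\varepsilon$.

Let $\gamma_1,\dots,\gamma_d$ generate $\Gamma$. Choose extensions $\ell_1,\ell_2\in W$ of $\varepsilon$ whose components in $\Lambda^{2d}$ are
\[
  (\gamma_1-1,\dots,\gamma_d-1,0,\dots,0)\qquad\text{and}\qquad(0,\dots,0,\gamma_1-1,\dots,\gamma_d-1)\,.
\]
If $\lambda_1\ell_1+\lambda_2\ell_2=0$, then $\lambda_1$ and $\lambda_2$ are multiples of $\sum_{\gamma\in\Gamma}\gamma$. So for this pair the space \eqref{eq:kernel} has dimension at most two. Since $V(L)\cap V'(K)=V(K)$ inside $V'(L)$, we can extend $\ell_1$ and $\ell_2$ to $V'(L)$ in such a way that they agree on $V'(K)$.

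\emph{Step 4: the field $K'$.} By \eqref{eq:dims}, the subgroup $\Gal(AL/L)$ of $\Gal(A/K)$ has dimension $r_2+1-d\ge2$. Choose independent elements $\tau_1,\tau_2$ in it. Apply Lemma \ref{lem:cheb} to $B=AL$, $\tau_1$ and $\ell_1$ to get a prime $\fQ_1$ over a prime $\qq_1$ at which $\psi$ is unramified. Put $M=M_{\qq_1}$. The extension $M/L$ has degree $p$ and is ramified at $\fQ_1$, so it is linearly disjoint from $AL/L$. We can therefore apply Lemma \ref{lem:cheb} to $B=AM$ and $\ell_2$ to get a prime $\fQ_2$ over $\qq_2\ne\qq_1$ which has Frobenius $\tau_2$ in $AL/L$ and is inert in $M/L$.

View $\chi_{\fQ_j}$ as a character of $\OO_{\qq_j}^\times$. Then $\chi_{\fQ_1}-\chi_{\fQ_2}$ vanishes on $V'(K)$. By (b) there is a cyclic extension $K'/K$ of degree $p$, ramified exactly at $\qq_1$ and $\qq_2$, in which the primes above $p$ split. The Frobenius of $\qq_j$ in $A/K$ is $\tau_j$, so $K'$ is admissible by Lemma \ref{lem:up}.

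\emph{Step 5: the tower of $K'$.} Put $N=MK'$. As $\qq_2$ is unramified in $M$, we have $M\cap K'=K$. Thus $\Gal(N/K')=\tilde\Gamma$ and $\Gal(N/L)\cong\Fp^2$. The inertia groups of $N/K$ above $\qq_1$ and $\qq_2$ are tame, hence cyclic, and they lie in $\Gal(N/L)$. They therefore have order $p$. Both primes ramify in $K'$, so $N/K'$ is unramified.

Let $N'$ be the tower of $N$, which is also that of $K'$, and put $H=\Gal(N'/L)$. By Step 3, $N$ is the maximal elementary abelian $p$-extension of $L$ unramified outside $\qq_1$ and $\qq_2$. Hence $\Gal(N/L)$ is the Frattini quotient of $H$. The prime $\fQ_2$ is inert in $M/L$ and ramifies in $N/M$. A decomposition group above it thus maps onto the Frattini quotient, and so equals $H$. Its inertia subgroup is normal of order $p$, hence central, and the quotient by it is procyclic. It follows that $H$ is abelian.

Finally, the inertia groups at $\fQ_1$ and $\fQ_2$ have order $p$. Their images in $\Gal(N/L)$ are distinct, because only the first acts non-trivially on $M$. They therefore generate $H$. We conclude that $|H|=p^2$ and $N'=N$.
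\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ozaki}]
The prime $p$ splits in $K_0=\QQ(\sqrt{1-p})$, whose discriminant $D$ satisfies $|D|\le4(p-1)$. A reduced binary quadratic form of discriminant $D$ has first coefficient $a\le m=\lfloor\sqrt{|D|/3}\rfloor$, and there are at most $a$ such forms for each $a$. The class number of $K_0$ is therefore at most
\[
  m(m+1)/2\le\max(1,3m^2/4)\le p-1\,.
\]
Hence $V(K_0)=0$, and $K_0$ is admissible with trivial tower.

Let $K$ be admissible with trivial tower. Apply Lemma \ref{lem:cheb} with $L=K$, $B=A$, $\tau\ne1$ and $\ell=0$. By (b) and Lemma \ref{lem:up}, we obtain an admissible cyclic extension of degree $p$ which is ramified at exactly one prime. A Galois $p$-extension with only one ramified prime has class number prime to $p$ if the base field has \cite[Theorem 10.4]{Washington}. Repeating this, we obtain admissible fields with trivial tower and arbitrarily large degree.

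Given a finite $p$-group $\Gamma$, start from such a field with $r_2>d(\Gamma)(|\Gamma|+1)$. The same inequality holds for every quotient of $\Gamma$ and every larger totally imaginary field. We may therefore apply Lemma \ref{lem:step} repeatedly along a central series of $\Gamma$ with factors of order $p$.
\end{proof}

\end{document}
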